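# Entrywise positivity preservers of real matrices in fixed dimension: the Hankel test, nonlocality and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which functions, applied entrywise, preserve positive semidefiniteness of $n\times n$ matrices? For positive entries, Bouthat and Guillot recently answered this with a pointwise differential criterion. We show that for real entries, the original setting of Schoenberg and Rudin, no answer of this kind exists for any $n\ge3$. A Hankel test determines the largest preserved dimension up to a factor of two, and no pointwise test of finite order does better by more than one dimension. An exact criterion of finite order must involve $n(n+1)/2$ points at once, as many as the definition. Finally, recognizing polynomial preservers is coNP-hard, over both $\mathbb R$ and $\mathbb C$.

## 1. Introduction

Let $\mathbb P_n(J)$ be the set of positive semidefinite $n\times n$ matrices with entries in $J\subseteq\mathbb C$. A function $f$ *preserves* $\mathbb P_n(J)$ if $f[A]=(f(a_{ij}))\succeq0$ for all $A\in\mathbb P_n(J)$. Throughout, $0<\rho\le\infty$ and $I=(-\rho,\rho)$. We write
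$$\theta=x\frac{d}{dx},\qquad H_n(f;x)=\big[\theta^{i+j}f(x)\big]_{i,j=0}^{n-1},\qquad f_\pm(x)=\tfrac12\big(f(x)\pm f(-x)\big).$$

### Previous results

Schoenberg [12] and Rudin [11] proved that the functions preserving $\mathbb P_n((-1,1))$ for all $n$ are the power series with nonnegative coefficients. Finding an effective characterization for fixed $n$, even for polynomials, is a long-standing problem; see [1, §§1–2].

For positive entries, Horn and Loewner [6] found necessary conditions, FitzGerald and Horn [4] treated powers, Vasudeva [13] treated $n=2$, and Khare and Tao [9] determined the possible sign patterns of the coefficients. Bouthat and Guillot [2] then solved the problem: a smooth $f$ preserves $\mathbb P_n((0,\rho))$ if and only if $f,f',\dots,f^{(n-1)}\ge0$ and $H_n(f;x)\succeq0$ on $(0,\rho)$. This criterion examines one point at a time. For rational polynomials and rational or infinite $\rho$, it can be checked in polynomial time, by applying Sturm's method to the derivatives and to the coefficients of the characteristic polynomial of $H_n$.

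For real or complex entries and $n\ge3$, answers are known for special families, such as even and odd powers [5] and the polynomials $c_0+\dots+c_{n-1}z^{n-1}+c'z^M$ [1]. Khare and Tao [9] showed that their results largely break down on these domains. To my knowledge, the existence of an effective criterion there has remained open.

### New results

Our starting point is the local-to-global principle of Fallat, Johnson and Sokal [3, Theorem 3.2]: *if all contiguous minors of size at most $n$ of a Hankel matrix are nonnegative, then so are all its minors of size at most $n$.* We determine how far such a principle extends to entries of both signs.

**Theorem 1 (the Hankel test).** For $f\in C^\infty(I)$, consider the condition
$$H_n(f_+;x)\succeq0\quad\text{and}\quad H_n(f_-;x)\succeq0\qquad(0<x<\rho).\tag{$\mathrm H_n$}$$
If $f$ preserves $\mathbb P_{2n}(I)$, then $(\mathrm H_n)$ holds. If $(\mathrm H_n)$ holds, then $f$ preserves $\mathbb P_n(I)$. For even or odd $f$, condition $(\mathrm H_n)$ is equivalent to preserving $\mathbb P_n(I)$.

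Theorem 1 follows quickly from the ideas of [2, 3, 4]. The next three theorems are the main results. Two functions *agree to order $d$* at a point if their derivatives of orders $0,\dots,d$ coincide there.

**Theorem 2 (the factor two is unavoidable).** Let $n\ge3$ and $d\ge0$. There is a real polynomial $f$ that does not preserve $\mathbb P_n(I)$ and has the following property. For every $x_0\ge0$, some polynomial preserving $\mathbb P_{2n-3}(\mathbb R)$ agrees with $f$ to order $d$ at $x_0$ and $-x_0$.

Consider tests that examine finitely many derivatives at one pair $\pm x$ at a time, and that are necessary for preservation in dimension $N\ge2$. By Theorem 1, such a test can be sufficient in dimension $\lfloor N/2\rfloor$. By Theorem 2, none is sufficient in dimension $\lfloor N/2\rfloor+2$.

**Theorem 3 (maximal nonlocality).** Let $n\ge3$ and $d\ge0$. There is a real polynomial $f$ that does not preserve $\mathbb P_n(I)$ and has the following property. For every set $X$ of fewer than $n(n+1)/2$ real numbers, some polynomial preserving $\mathbb P_n(\mathbb R)$ agrees with $f$ to order $d$ on $X\cup(-X)$.

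The number $n(n+1)/2$ is sharp, because a symmetric matrix has at most that many distinct entries. The hypothesis $n\ge3$ is also sharp: for $n=2$, negative entries add only the condition $|f(-x)|\le f(x)$ for $x>0$.

**Theorem 4 (hardness).** Fix $\rho$. It is coNP-hard to decide, given $n$ in unary and the full coefficient list of $f\in\mathbb Q[x]$, whether $f$ preserves $\mathbb P_n(I)$. The same holds with $I$ replaced by the complex disc $|z|<\rho$.

Thus the problem of an effective characterization has a negative answer in two senses. Theorem 3 is unconditional and concerns each fixed $n\ge3$. Theorem 4 excludes, unless P = NP, every criterion that can be checked in time polynomial in $n$ and the size of $f$. We do not decide the one intermediate dimension $\lfloor N/2\rfloor+1$ left between Theorems 1 and 2.

Below, all failures occur on matrices with entries of modulus at most $4$, and all constructed preservers work on the whole line or plane. Replacing $f(x)$ by $f(cx)$ then gives Theorems 2–4 for every $\rho$.

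## 2. The Hankel test

The first lemma is the induction of FitzGerald and Horn [4], in the form used in [9].

**Lemma 5.** Let $f$ be smooth on $J=I$, or a real polynomial on $J=\mathbb C$. Suppose that, for $0\le j<n$, the derivative $f^{(j)}$ preserves the matrices of rank at most one in $\mathbb P_{n-j}(J)$. Then $f$ preserves $\mathbb P_n(J)$.

*Proof.* The case $n=1$ is clear. By taking a Schur complement, write $A=uu^*+A'$, where $A'\succeq0$ has zero last row and column. Then
$$f[A]=f[uu^*]+\int_0^1A'\circ f'[uu^*+tA']\,dt,$$
where $\circ$ is the entrywise product. By induction, $f'$ preserves $\mathbb P_{n-1}(J)$. So the integrand is positive semidefinite by the Schur product theorem. ∎

The second lemma is known [7; 2, Proposition 3.1]. We derive it from the principle of [3].

**Lemma 6.** A smooth $g$ on $(0,\rho)$ satisfies $g[uu^T]\succeq0$ for all $u\in(0,\sqrt\rho)^n$ if and only if $H_n(g;x)\succeq0$ on $(0,\rho)$.

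*Proof.* Put $\gamma(t)=g(e^t)$. By taking finite differences, $[\gamma(t+(i+j)h)]_{i,j=0}^{n-1}$ is congruent to a matrix that tends to $H_n(g;e^t)$ as $h\to0$, locally uniformly in $t$. This gives necessity.

For sufficiency, add $\varepsilon(1+x+\dots+x^{n-1})$ to $g$, which makes $H_n$ positive definite. For a fine arithmetic progression $(t_i)$ in a compact subinterval of $(-\infty,\frac12\log\rho)$, the Hankel matrix $[\gamma(t_i+t_j)]$ has positive contiguous minors of size at most $n$. By [3], its principal $n\times n$ submatrices are positive semidefinite. Let the mesh and then $\varepsilon$ tend to zero. ∎

*Proof of Theorem 1.* Test $f$ on the rank-one matrix generated by $(u,-u)$, against the vectors $(w,\pm w)$. This gives $4w^Tf_\pm[uu^T]w\ge0$, and hence $(\mathrm H_n)$.

Conversely, assume $(\mathrm H_n)$. Then $f_\pm[uu^T]\succeq0$ for positive $u$. Changing signs in $u$ fixes $f_+[uu^T]$ and conjugates $f_-[uu^T]$ by a diagonal sign matrix. By continuity, $f$ preserves all matrices of rank at most one in $\mathbb P_n(I)$.

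We now use the descent argument of [2]. The matrix $H_{n-1}(\theta f_\pm;x)$ vanishes at $x=0$, and applying $\theta$ to it gives the lower right block of $H_n(f_\pm;x)$. It is therefore positive semidefinite. Division by $x$ acts on rank-one tests by diagonal congruence, so Lemma 6 shows that $f'$ satisfies $(\mathrm H_{n-1})$. Iterate and apply Lemma 5.

For even or odd $f$, necessity of $(\mathrm H_n)$ in dimension $n$ follows directly from Lemma 6. ∎

## 3. A method for constructing preservers

### 3.1 Configurations

A *configuration* is a finite sum $\mu=\sum w_j\delta_{u_j}$ with distinct nonzero nodes $u_j$. Its *size* is the number of nodes. Nodes and weights are real, except when we treat complex matrices. Put
$$y_k=\sum_jw_ju_j^k\quad(k\in\mathbb Z),\qquad \langle F\rangle_\mu=\sum_{i,j}w_i\overline{w_j}\,F(u_i\overline{u_j}).$$
Thus $\langle x^k\rangle_\mu=|y_k|^2$.

Let $\mu$ have size $r$, and put $Y=\max_{0\le k<r}|y_k|$ and $C_\mu(z)=\sum w_j/(z-u_j)$. If $\Pi(z)=\prod(z-u_j)=\sum\pi_iz^i$, then
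$$\Pi(z)C_\mu(z)=\sum_jw_j\frac{\Pi(z)-\Pi(u_j)}{z-u_j}=\sum_i\pi_i\sum_{0\le k<i}z^{i-1-k}y_k.$$
Consequently
$$|C_\mu(z)|\le r\max(1,|z|)^r\,Y\prod_j\frac{1+|u_j|}{|z-u_j|}.\tag{1}$$
If all $|u_j|\le4$, integration over $|z|=5$ gives
$$|y_k|\le5^{k+3r+1}\,Y\qquad(k\ge0).\tag{2}$$

### 3.2 The transfer proposition

Let $U=\{u:1/4\le|u|\le4\}$, in $\mathbb R$ or $\mathbb C$ as appropriate. A *split polynomial* is a function $F=F_0+\operatorname{sgn}(x)F_1$ with $F_0,F_1\in\mathbb R[x]$. In the complex case we require $F_1=0$.

A *multiplier of order $j$* is an operator $T=\prod_{i=1}^j(1+\beta_i\theta)$ with all $\beta_i\in[0,1]$. It multiplies terms of degree $k\ge0$ by a number in $[1,(1+k)^j]$.

Call $F$ *$n$-admissible* if $\langle TF\rangle_\mu\ge0$ whenever $T$ has order $j<n$ and $\mu$ has at most $n-j$ nodes, all in $U$.

The notation $2^{\rm poly}$ denotes a bound whose logarithm is a fixed polynomial in the size of the data.

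**Proposition 7.** Fix $n,D\ge1$, $B\ge2$ and $0<\eta<1$. There are a polynomial $\sigma\in\mathbb Q[x]$ and integers $M>L>0$ with the following properties. For a split polynomial $F$ of degree at most $D$ with coefficients bounded by $B$, put
$$F^\sharp=x^M\big(F_0+\sigma F_1+2\eta\,\Omega\big),\qquad \Omega=\sum_{|k|\le L}9^{-|k|}x^k.$$

(a) If $F$ is $n$-admissible, the polynomial $F^\sharp$ preserves $\mathbb P_n(\mathbb R)$, or $\mathbb P_n(\mathbb C)$ in the complex case.

(b) If $1/2\le|u_j|\le2$ for all $j$ and $\langle F\rangle_\mu<-7\eta(\sum|w_j|)^2$, then $F^\sharp[uu^*]\not\succeq0$.

For rational data, $F^\sharp$ is computable in time polynomial in $n$, $D$ and the bit size of the data.

*Proof. Step 1: approximating the sign.* Let
$$\sigma(z)=\frac z{20}\sum_{i<\nu}\binom{2i}{i}4^{-i}\Big(1-\frac{z^2}{400}\Big)^i,\qquad \widetilde F=F_0+\sigma F_1.$$
On a fixed complex neighbourhood of $V=\{x\in\mathbb R:1/16\le|x|\le16\}$, the binomial series gives $\sigma(z)=\operatorname{sgn}(\operatorname{Re}z)+O(\gamma^\nu)$, with an absolute constant $\gamma<1$.

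In the real case, fix a contour $\Gamma$ closely surrounding $U$. For $T$ of order $j<n$, put $G=T(\widetilde F-F)$. Cauchy's estimates give $|G(zz')|\le2^{\rm poly}\gamma^\nu$ for $z,z'\in\Gamma$. For $\mu$ with at most $n$ nodes in $U$, we have
$$\langle G\rangle_\mu=\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Gamma G(zz')C_\mu(z)C_\mu(z')\,dz\,dz'.$$
By (1), its modulus is at most $2^{\rm poly}\gamma^\nu\max_{0\le k<n}|y_k|^2$.

So a polynomially large $\nu$ ensures two things. First, $|\widetilde F-F|\le\eta$ on $V$. Second, for admissible $F$ and $\mu$ with at most $n-j$ nodes in $U$,
$$\langle T\widetilde F\rangle_\mu+\frac\eta2\sum_{k=0}^{n-1}9^{-k}|y_k|^2\ge0.\tag{3}$$
In the complex case $\widetilde F=F$, and (3) is immediate.

Part (b) follows, because $|\Omega(x)|\le13/5$ for $1/4\le|x|\le4$, and the factor $x^M$ acts by an invertible diagonal congruence.

*Step 2: nodes outside $U$.* Let $F$ be admissible, and let $\mu$ have at most $n-j$ arbitrary nonzero nodes. Put $D'=n+D+2\nu$, take $L\ge D'$, and write $W^2=\langle\Omega\rangle_\mu$.

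Choose $R\in[7/2,4]$ at distance at least $1/(4n)$ from every $|u_i|$. The configuration $\check\mu=\sum w_iu_i^L\delta_{1/u_i}$ has moments $y_L,y_{L-1},\dots$, and the first $n$ of these are bounded by $3^LW$. On $|z|=1/R$, each factor of the product in (1) for $\check\mu$ is at most $84n$. Integrating $z^{L-k}C_{\check\mu}(z)$ over this circle gives
$$\Big|\sum_{|u_i|>R}w_iu_i^k\Big|\le n(84n)^n\,4^{D'}(6/7)^L\,W\qquad(0\le k\le D').$$
The same argument for $\sum w_iu_i^{-L}\delta_{u_i}$ gives this bound for the sum over $|u_i|<1/R'$, for some $R'\in[7/2,4]$.

Deleting both groups of nodes leaves a configuration in $U$, which satisfies (3). The deletion changes $y_0,\dots,y_{D'}$ by at most $2^{\rm poly}(6/7)^LW$, and these moments are bounded by $3^{D'}W$. The left side of (3) is a quadratic form in them with coefficients bounded by $2^{\rm poly}$, independently of $L$. So a polynomially large $L$ gives
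$$\langle T\widetilde F\rangle_\mu\ge-\eta W^2.\tag{4}$$

*Step 3: arbitrary rank.* Take $M=3nL$ and $T=\prod_{i=0}^{j-1}(1+\theta/(M-i))$. Then
$$(F^\sharp)^{(j)}=M(M-1)\cdots(M-j+1)\,x^{M-j}\,T(\widetilde F+2\eta\Omega).$$
This $T$ multiplies each coefficient of $\Omega$ by at least $1-nL/(M-n)\ge1/2$. By (4) and continuity, $(F^\sharp)^{(j)}$ preserves the matrices of rank at most one in dimension $n-j$. Lemma 5 gives (a). ∎

### 3.3 Separating the two half-lines

For a real configuration, write
$$P_k=\sum_{u_j>0}w_ju_j^k,\qquad Q_k=\sum_{u_j<0}w_j|u_j|^k,\qquad S_k=P_k^2+Q_k^2.$$
Then $y_k=P_k+(-1)^kQ_k$, and
$$\langle x^k\mathbf 1_{x>0}\rangle_\mu=S_k,\qquad \langle|x|^k\mathbf 1_{x<0}\rangle_\mu=2P_kQ_k.$$
So split polynomials correspond exactly to linear combinations of the forms $S_k$ and $P_kQ_k$, $k\ge0$. We let multipliers act on these forms accordingly.

A *pair of type $(p,q)$* consists of real sequences $P,Q$ indexed by $\mathbb Z$ that satisfy linear recurrences of orders $p,q$ with characteristic roots in $[1/4,4]$. Repeated roots are allowed, and (2) extends to such sequences by continuity.

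Let $\mathcal Y_r$ be the set of pairs with $p+q\le r$ and $\sum_{k=0}^{r-1}S_k=1$. It is compact, as one sees by parametrizing by roots and initial values. Every nonzero configuration with at most $r$ nodes in $U$ gives a multiple of an element of $\mathcal Y_r$.

## 4. Proof of Theorem 2

Put $m=n-1$ and $N=2n-3=2m-1$. We find $N$ moments that $n$ nodes can annihilate, although $N$ nodes coalescing at a pair $\pm u$ cannot.

**Step 1: the exponents.** *There is a set $\Sigma$ of $N$ nonnegative integers such that:*

(A) *some nonzero configuration $\mu^*$ of size $n$, with $1/2\le|u_j|\le2$, has $y^*_k=0$ for all $k\in\Sigma$;*

(B) *if $p+q=N$, no nonzero sequence $P(k)+(-1)^kQ(k)$, with polynomials $P,Q$ of degrees less than $p,q$, vanishes on $\Sigma$.*

Let $g(z)=Cz(z-1)\cdots(z-m+1)$. For large $C$, each of the equations $g=1$ and $g=-1$ has a solution near each zero of $g$. Exactly one of the two solutions near $0$ is positive. Hence
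$$G(\kappa)=g(e^{-\kappa})=\sum_{j=1}^mb_je^{t_j\kappa}\qquad(b_j\ne0)$$
satisfies $G(\kappa_i)=\epsilon_i\in\{\pm1\}$ at $N$ distinct points. One sign occurs $m$ times and the other $m-1$ times.

By Rolle's theorem, a nontrivial combination of the $2m$ functions $e^{t_j\kappa},\kappa e^{t_j\kappa}$ has at most $2m-1$ real zeros. Such combinations can therefore interpolate any $N$ values, so the map $(b,t)\mapsto(G(\kappa_i))_i$ has surjective differential. By the implicit function theorem, the equations $G(\kappa_i)=\epsilon_i$ remain solvable, with bounded distinct $t_j$, for all $(\kappa_i)$ in a nonempty open set $O$.

For $p+q=N$, the determinant of the linear system $P(\kappa_i)+\epsilon_iQ(\kappa_i)=0$ is a polynomial in the $\kappa_i$. It is not identically zero. Indeed, we may take the $\kappa_i$ to be $N$ consecutive integers, in some order, with $(-1)^{\kappa_i}=\epsilon_i$. A solution of a recurrence of order $N$ that vanishes there is zero. Shrink $O$ to a ball on which none of these determinants vanishes.

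For large $\tau$, the ball $\tau O$ contains an integer point $(k_i)$ with $(-1)^{k_i}=\epsilon_i$. The sequence $1-(-1)^kG(k/\tau)$ vanishes at each $k_i$, and its nodes are $1$ and $-e^{t_j/\tau}$. Translate the $k_i$ by an even integer to make them nonnegative. This proves (A) and (B).

**Step 2: exponential growth.** Let $Z\subset\mathcal Y_N$ be the compact set of pairs with $y_k=0$ for $k\in\Sigma$. *There are $c>0$ and $\gamma>1$ such that*
$$\xi^{-\ell}\sum_{j=0}^{N-1}y_{j+\ell}^2+\xi^{\ell}\sum_{j=0}^{N-1}y_{j-\ell}^2\ge c\gamma^\ell\tag{5}$$
*on $Z$, for all $\ell\ge0$ and $\xi\in[1/32,32]$. The first term may be omitted if $\xi=32$, and the second if $\xi=1/32$.*

Let $\mathsf C$ be the companion matrix of a recurrence of order $N$ for $y$ with roots in $U$, and let $v=(y_0,\dots,y_{N-1})^T$. By (B), $v$ has a nonzero component in a generalized eigenspace whose eigenvalue $u$ satisfies $|u|\ne\sqrt\xi$.

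Suppose $|u|>R>\sqrt\xi$. Let $\Pi$ be the spectral projection for a small circle about $u$ lying in $|z|>R$. Then
$$0<\|\Pi v\|=\Big\|\frac1{2\pi i}\oint z^{-\ell}(z-\mathsf C)^{-1}\mathsf C^\ell v\,dz\Big\|\le C'R^{-\ell}\|\mathsf C^\ell v\|.$$
This estimate holds uniformly for nearby $(\mathsf C,v,\xi)$, and it makes the first term of (5) grow exponentially. If $|u|<\sqrt\xi$, the same argument with $\mathsf C^{-\ell}$ applies to the second term. Compactness gives (5). The endpoint statements hold because $1/4\le|u|\le4$.

**Step 3: the polynomials.** Given $x_0\ge0$, let $\xi$ be the point of $[1/32,32]$ nearest to $x_0$. For even $\ell>2d$, put
$$\psi(x)=(x/\xi)^\ell+(x/\xi)^{-\ell},$$
omitting the first term if $x_0>32$ and the second if $x_0<1/32$. Let $\pi$ be the Taylor polynomial of $\psi$ of degree $d$ in the variable $x^2$, centred at $x_0^2$. By the binomial formula, its coefficients are $O(\ell^d)$, uniformly in $x_0$.

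Choose $k_0\ge0$ with $y^*_{k_0}\ne0$, and define the polynomials
$$F=x^\ell\Big(K\sum_{k\in\Sigma}x^k-x^{k_0}\Big),\qquad \phi_{x_0}=x^\ell(1+x+\dots+x^{N-1})(\psi-\pi).$$
The polynomial $\phi_{x_0}$ agrees with $0$ to order $d$ at $\pm x_0$.

Let $T$ have order less than $N$. After absorbing $u_j^\ell$ into the weights,
$$\langle T(F+\phi_{x_0})\rangle_\mu\ge K\sum_{k\in\Sigma}y_k^2+E(y).\tag{6}$$
Here $E$ is the left side of (5), with the same omissions as in $\psi$, minus $C''\ell^{d+N}\sum_{k=0}^{k_0+2d+N}y_k^2$. The constant $C''$ is independent of $\ell$, $x_0$ and $T$.

By (5), we can fix $\ell$ so that $E\ge1$ on $Z$ for all $x_0$. The forms $E$ then range over a compact family. So for large $K$, the right side of (6) is positive on all of $\mathcal Y_N$, for every $x_0$.

Thus the polynomials $F+\phi_{x_0}$ are $N$-admissible, and their degrees and coefficients are uniformly bounded. On the other hand, $\langle F\rangle=-(y^*_{k_0})^2<0$ on $\mu^*$ with its weights divided by $u_j^\ell$.

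Apply Proposition 7 in dimension $N$ with small $\eta$. Then $f=F^\sharp$ fails on an $n\times n$ matrix, while each $f+x^M\phi_{x_0}$ preserves $\mathbb P_N(\mathbb R)$. ∎

## 5. Proof of Theorem 3

Again let $m=n-1\ge2$. All our forms are symmetric in $P$ and $Q$, so we may assume $p\le q$. A type with $p+q\le n$ falls under one of three cases.

- **Case I:** $p=0$. All products $P_kQ_k$ vanish.
- **Case II:** $q\le m-1$. By (2),
$$|P_kQ_k|\le25^{k+3m}\sum_{i=0}^{m-2}S_i.\tag{7}$$
- **Case III:** $(p,q)=(1,m)$. This cannot occur if $p+q<n$.

We design forms that are positive in Cases I and II for simple reasons. In Case III, the single node of $P$ serves as a reference against which the moments of $Q$ can be prescribed.

For distinct $x_1,\dots,x_m>0$, put $v_j=\prod_{i\ne j}(x_j-x_i)^{-1}$ and
$$\mu_{\varepsilon,x}=\varepsilon\delta_1+\sum_jv_j\delta_{-x_j}.$$
Its pair is $P_k=\varepsilon$, $Q_k=Q^x_k$, where the divided difference formula gives
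$$Q^x_0=\dots=Q^x_{m-2}=0,\qquad Q^x_{m-1+k}=h_k(x)\quad(k\ge0).\tag{8}$$
Here $h_k$ is the complete homogeneous symmetric polynomial, with $h_0=1$. For $x\in[1/2,3/4]^m$,
$$0\le Q_k^x\le\binom k{m-1}(3/4)^{k-m+1}\le8^m(7/8)^k.\tag{9}$$

**Step 1: a form with an isolated zero.** Fix $x\in[1/2,3/4]^m$ such that, for $u=(1,-x_1,\dots,-x_m)$, the $r=n(n+1)/2$ numbers $|u_iu_j|$, $i\le j$, are distinct.

Let $J=\{m-1,\dots,2m-1\}$. Take $0<\varepsilon<1/2$ smaller than every $Q_k^x$, $k\in J$. Then take $D\ge4m$ with $c:=Q^x_D/\varepsilon<1$. Choose $\lambda,\lambda'$ so that
$$\chi(z)=\lambda\sum_{k=0}^{m-2}z^k-\sum_{k\in J}b_kz^k+\lambda'z^D,\qquad b_k=(Q_k^x)^2-\varepsilon^2>0,$$
has a double zero at $1$.

Put $b=\sum b_k\ge3/4$ and $\bar k=\sum kb_k/b$. Solving the two linear equations gives
$$\lambda'=b\,\frac{\bar k-(m-2)/2}{D-(m-2)/2}\in(0,b/2),\qquad \lambda=\frac{b-\lambda'}{m-1}\ge\frac1{4m}.$$
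The coefficients of $\chi$ have two sign changes. By Descartes' rule, $\chi(z)>0$ for all positive $z\ne1$. Define
$$\Phi=\lambda\sum_{k=0}^{m-2}S_k+\sum_{k\in J}\big(\varepsilon^2S_k-2\varepsilon Q^x_kP_kQ_k\big)+\frac{\lambda'}{1-c^2}\big(S_D-2cP_DQ_D\big).$$

The last term is always nonnegative. Let $T$ have order less than $n$, and consider a nonzero pair. In Case I, $T\Phi>0$ because $Q_0,\dots,Q_{2m-1}$ cannot all vanish. In Case II, (7) gives
$$T\Phi\ge\Big(\frac1{4m}-O(\varepsilon)\Big)\sum_{k=0}^{m-2}S_k,$$
with an implied constant independent of $D$. Fix $\varepsilon$ small enough that this is positive.

In Case III, write $P_k=as^k$. Completing squares gives
$$\Phi=\lambda\sum_{k=0}^{m-2}Q_k^2+\sum_{k\in J}(\varepsilon Q_k-Q_k^xP_k)^2+\frac{\lambda'}{1-c^2}(Q_D-cP_D)^2+a^2\chi(s^2)\ge0.$$
Equality forces $a=0$ or $s=1$, and then $Q_k=(a/\varepsilon)Q_k^x$ for $0\le k<2m$. The difference of these two sequences satisfies a recurrence of order $2m$, so it vanishes identically.

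In summary, $T\Phi>0$ on $\mathcal Y_{n-1}$, and $\Phi\ge0$ on $\mathcal Y_n$. Up to scaling and exchanging $P$ with $Q$, the only zero of $\Phi$ is the pair of $\mu^*=\mu_{\varepsilon,x}$.

**Step 2: perturbation.** Let $\xi_1,\dots,\xi_r$ be the products $u_iu_j$, and let $2\delta$ be the least gap between their moduli. If $|X|<r$, some $|\xi_i|$ is at distance at least $\delta$ from every $|a|$, $a\in X$. For this $i$, put
$$\phi_X(t)=\pm\prod_{l\ne i}(t-\xi_l)\prod_{a\in X}\Big(\frac{t^2-a^2}{1+a^2}\Big)^{d+1}.$$
These polynomials have uniformly bounded degrees and coefficients. Only the value at $\xi_i$ contributes to $\langle\phi_X\rangle_{\mu^*}$, and that value is bounded away from zero. Choose the sign so that $\langle\phi_X\rangle_{\mu^*}>0$.

Uniformly in $X$, the form $\langle\phi_X\rangle$ then has a positive lower bound on a neighbourhood of the zeros of $\Phi$ in $\mathcal Y_n$. Outside that neighbourhood, $\Phi$ has a positive lower bound. So do the forms $T\Phi$ on $\mathcal Y_{n-1}$.

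Let $F_\Phi$ be the split polynomial corresponding to $\Phi$. Choosing first $\tau>0$ small and then $\gamma>0$ small, we find that $F_\Phi-\gamma+\tau\phi_X$ is $n$-admissible for every $X$. However, $\langle F_\Phi-\gamma\rangle_{\mu^*}=-\gamma\varepsilon^2<0$.

Apply Proposition 7 with small $\eta$. Then $f=(F_\Phi-\gamma)^\sharp$ fails on $uu^T$, while each $f(t)+\tau t^M\phi_X(t)$ preserves $\mathbb P_n(\mathbb R)$. ∎

## 6. Proof of Theorem 4

### 6.1 Realizing inequalities between symmetric polynomials

**Lemma 8.** Let $m\ge2$ and $0<\eta<1$, and let
$$\Psi(x)=\sum_{k=0}^D\big(\lambda_kh_k(x)^2+2\ell_kh_k(x)\big),\qquad\lambda_k\ge0,$$
with all data rational. In time polynomial in $m$, $D$ and the bit size, one can compute $\varepsilon>0$ and a split polynomial $F$ such that:

(a) if $\Psi\ge0$ on $[1/4,4]^m$, then $F$ is $(m+1)$-admissible;

(b) $\langle F\rangle_{\mu_{\varepsilon,x}}\le\varepsilon^2(\Psi(x)+\eta)$ for all $x\in[1/2,3/4]^m$ with distinct coordinates.

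*Proof.* Let $F$ correspond to
$$\begin{aligned}\Phi={}&\frac\eta{2m}\sum_{k=0}^{m-2}S_k+K\Big[\Big(1-\frac1\kappa\Big)S_0+\frac1\kappa S_{\kappa(m-1)}+\varepsilon^2S_{m-1}-2\varepsilon P_{m-1}Q_{m-1}\Big]\\&+\sum_{k=0}^D\big(\varepsilon^2\lambda_kS_{m-1+k}+2\varepsilon\ell_kP_{m-1+k}Q_{m-1+k}\big).\end{aligned}$$
We choose $K$, then $\varepsilon$, then the integer $\kappa\ge2$.

Consider Case III, where only $T=1$ is needed. Write $P_k=\varepsilon as^k$ and $z=s^{2m-2}$, and let $x\in[1/4,4]^m$ list the nodes of $Q$. Put
$$\Delta=\max\big(|Q_0|,\dots,|Q_{m-2}|,\ |Q_{m-1}-as^{m-1}|,\ |a(z-1)|\big).$$
Since $(z^\kappa-1)/\kappa$ increases with $\kappa$, the square bracket is at least
$$\varepsilon^2\big[(Q_{m-1}-as^{m-1})^2+\tfrac12a^2(z-1)^2\big].$$
If $\varepsilon^2\le\eta/(2mK)$, the first line of $\Phi$ is therefore at least $\varepsilon^2\big(\frac{\eta}{2m}a^2+\frac K2\Delta^2\big)$.

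We have $|s-1|\le|s^{m-1}-1|\le|z-1|$. So the first $m$ terms of $Q-aQ^x$ are bounded by $2\Delta$. By (2) and (8), for $0\le k\le D$,
$$|Q_{m-1+k}-ah_k(x)|+|as^{m-1+k}-a|\le2^{\rm poly}\Delta.$$
Hence, for some $B=2^{\rm poly}$ independent of $K,\varepsilon,\kappa$,
$$\varepsilon^{-2}\Phi\ge a^2\Psi(x)+\frac\eta{2m}a^2-B|a|\Delta+\Big(\frac K2-B\Big)\Delta^2.$$
With $K=2B+mB^2/\eta$, the right side is at least $a^2\Psi(x)$.

In Case I, $T\Phi\ge0$ because every $S_k$ has a nonnegative coefficient. In Case II, the products $P_kQ_k$ in $T\Phi$ have indices below $m+D$ and coefficients bounded by $\varepsilon2^{\rm poly}$. By (7), the first sum dominates them for a suitable $\varepsilon=2^{-\rm poly}$, independent of $\kappa$. This proves (a).

At $\mu_{\varepsilon,x}$, substitution gives
$$\Phi\le\varepsilon^2\Big(\Psi(x)+\frac\eta2\Big)+\varepsilon^4\Big(K+\sum\lambda_k\Big)+K\big(Q^x_{\kappa(m-1)}\big)^2.$$
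Decrease $\varepsilon$ until the second term is at most $\varepsilon^2\eta/4$. By (9), a polynomially large $\kappa$ gives the same bound for the third. This proves (b). ∎

### 6.2 The source problem

Given a graph on $\{1,\dots,g\}$ and an integer $1\le\alpha\le g$, it is coNP-hard to decide whether all independent sets have size at most $\alpha$ [8]. Put
$$\omega(a)=\alpha\Big(\sum_ia_i^4+2\sum_{\{i,j\}\text{ an edge}}a_i^2a_j^2\Big)-\Big(\sum_ia_i^2\Big)^2.$$
The Motzkin–Straus theorem [10] says that, on the unit sphere, the minimum of the first parenthesis is the reciprocal of the independence number. So in a *yes* instance, $\omega\ge0$ on $\mathbb R^g$.

In a *no* instance, let $a^\circ$ be $\delta$ times the indicator vector of an independent set of size $\alpha+1$. Then $\omega(a^\circ)=-(\alpha+1)\delta^4\le-2\delta^4$.

Let $C=4g^4+1$ and $e_i=i+Ci^2+C^2i^3+C^3i^4$. For each $j\le4$, a sum of $j$ of the $e_i$ determines the multiset of indices, because its base-$C$ digits are their first four power sums. Set
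$$e=e_g,\qquad b=16e+1,\qquad m=b+4e,\qquad \delta=\frac{(64m)^{-m}}{2g},\qquad A(z)=\sum_ia_iz^{e_i}.$$
The coefficients of $A^j$, apart from those that vanish identically, are positive integer multiples of the individual monomials of degree $j$ in $a$.

For a polynomial $E$ of degree at most $m$ with $E(0)=1$, write $1/E=\sum h_kz^k$. If $E=\prod(1-x_jz)$, then $h_k=h_k(x)$. The numbers $h_1,\dots,h_m$ are free coordinates for $E$. Inverting power series twice shows that each $h_k$ is a polynomial in them, of degree at most $k$, whose coefficients have absolute sum at most $4^k$. In particular:

**(L)** On a box $|h_1|,\dots,|h_m|\le2^{\rm poly}$, the functions $h_k$, $k\le5b$, have values and Lipschitz constants bounded by $2^{\rm poly}$.

### 6.3 Real matrices

Let $x_j^*=\frac12+\frac{2j-1}{8m}$ for $1\le j\le m$, and put $E_*=\prod(1-x_j^*z)$ and $h_k^*=h_k(x^*)$. Call $E$ *special*, with parameter $a\in\mathbb R^g$, if
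$$1/E\equiv1/E_*+z^bA\pmod{z^{m+1}}.$$
Equivalently, $h_k=h_k^*$ for all $k\in J:=\{1,\dots,m\}\setminus\{b+e_1,\dots,b+e_g\}$.

Since $2b>m$, a special $E$ equals $E_*-z^bR$, where $R$ is the truncation of $E_*^2A$ to degree $4e$. Hence
$$1/E=\sum_{j\ge0}z^{jb}R^j/E_*^{j+1}.$$
For $j\le4$ we have $\deg R^j<b$ and
$$R^j\equiv z^{-jb}E_*^{j+1}\Big(\frac1E-\sum_{i<j}\frac{z^{ib}R^i}{E_*^{i+1}}\Big)\pmod{z^b}.$$
By induction on $j$, the coefficients of $R^j$ are *affine* functions of $h_1,\dots,h_{5b}$ on the set of special $E$. So are those of $A^4$, which is the truncation of $R^4/E_*^8$ to degree $4e$. Thus we can compute in polynomial time a rational affine function $\Lambda(h_1,\dots,h_{5b})$ that equals $\omega(a)$ for every special $E$.

For $x\in[1/4,4]^m$, let $\Delta^2=\sum_{k\in J}(h_k(x)-h_k^*)^2$. Replacing the coordinates $h_k$, $k\in J$, by $h_k^*$ produces a special polynomial with some parameter $a$. By (L), $\Lambda\ge\omega(a)-B\Delta$ at $x$, with $B=2^{\rm poly}$. Put
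$$\eta=\delta^4/2,\qquad \Psi=\Lambda+\eta+B^2\Delta^2/\eta.$$
This has the form required in Lemma 8, since $h_0=1$ supplies the constant term. Let $F$ and $\varepsilon$ be given by that lemma, and set $n=m+1$.

In a yes instance, $\Psi\ge\omega(a)\ge0$ on $[1/4,4]^m$, so $F$ is $n$-admissible.

In a no instance, take the special $E$ with parameter $a^\circ$. On $[1/2,3/4]$,
$$\Big|t^mE(1/t)-\prod_j(t-x_j^*)\Big|\le4^mg\delta<(16m)^{-m}.$$
At the two points $x_j^*\pm1/(16m)$, the product has opposite signs and modulus at least $(16m)^{-m}$. Hence $E=\prod(1-x_jz)$ with real $x_j$ and $|x_j-x_j^*|<1/(16m)$.

These nodes are separated by $1/(8m)$, so the weights of $\mu_{\varepsilon,x}$ are bounded by $2^{\rm poly}$. Also $\Psi(x)=\omega(a^\circ)+\eta$, so Lemma 8(b) gives $\langle F\rangle_{\mu_{\varepsilon,x}}\le-\varepsilon^2\delta^4$.

Apply Proposition 7 with a sufficiently small error parameter $2^{-\rm poly}$. It produces, in polynomial time, a polynomial that preserves $\mathbb P_n(\mathbb R)$ in a yes instance and fails on a rank-one matrix in a no instance.

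### 6.4 Complex matrices

Now take $n=m$ and $J'=J\setminus\{n\}$. The conditions $h_k=0$, $k\in J'$, say exactly that $E=1-z^bA-cz^n$ for some $a\in\mathbb C^g$ and $c\in\mathbb C$. For such $E$,
$$1/E\equiv1+z^bA+cz^n+z^{2b}A^2\pmod{z^{2b+2e+1}}.$$
So $|h_{2b+e_i+e_j}|^2$ equals $|a_i|^4$ if $i=j$, and $4|a_ia_j|^2$ otherwise. There are therefore explicit rationals $r_k$, $2b<k\le2b+2e$, with $\sum r_k|h_k|^2=\omega(|a_1|,\dots,|a_g|)$ for all such $E$. Put
$$F=K\sum_{k=0}^{n-2}x^k+x^{n-1}\Big(\delta^4+K\sum_{k\in J'}x^k+\sum_kr_kx^k\Big).$$

If $\mu$ has at most $n-1$ nodes in $U$, then (2) shows that the first sum dominates the terms containing $r_k$, for a suitable $K=2^{\rm poly}$. This remains true after applying a multiplier of order less than $n$.

Let $\mu$ have $n$ nodes $u\in U^n$. Put $t=y_{n-1}$, and let $\Delta$ be the largest $|y_k|$ among the exponents with coefficient $K$. By (2) and the identity (8), which also holds for complex nodes,
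$$|y_{n-1+k}-th_k(u)|\le2^{\rm poly}\Delta\qquad(0\le k\le5b).$$
In particular, $|th_k(u)|\le2^{\rm poly}\Delta$ for $k\in J'$. Set these coordinates $h_k$ to zero and use (L). For some $a$, and some $B=2^{\rm poly}$ independent of $K$, we obtain
$$\langle F\rangle_\mu\ge|t|^2\big(\delta^4+\omega(|a_1|,\dots,|a_g|)\big)-B|t|\Delta+(K-B)\Delta^2.$$
So in a yes instance, $F$ is $n$-admissible once also $K\ge B+B^2/\delta^4$.

In a no instance, take $E=1-z^bA-z^n$ with $a=a^\circ$. On the circle of radius $1/n$ about an $n$th root of unity, $|z^n-1|\ge n^{-n}$, whereas $|z^{n-b}A(1/z)|\le3g\delta<n^{-n}$. By Rouché's theorem, $E=\prod(1-u_jz)$ with one $u_j$ inside each of these circles.

The $u_j$ are separated by $2/n$, so the weights $w_j=\prod_{i\ne j}(u_j-u_i)^{-1}$ are bounded by $2^{\rm poly}$. By (8), they give $\langle F\rangle_\mu=\delta^4+\omega(a^\circ)\le-\delta^4$. Proposition 7 completes the reduction as before. ∎
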